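\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sN}{\mathsf{N}}

\title{\boldmath Correlators between Wilson loop and chiral operators of large charge in $\cN=2$ conformal QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the one-point functions of chiral operators in presence of a circular Wilson loop in the $\cN=2$ SU($N$) theory with $2N$ flavours, using the localization matrix model without instantons. For an arbitrary multi-trace operator of dimension $n$, we compute them at finite $N$ and to all loops in the limit $n\to\infty$ with $\kappa=ng^2/8\pi^2$ fixed. We prove that the scaling function known for powers of $\tr\varphi^2$ is the same for all operators. We also obtain the $1/n$ correction exactly in $\kappa$; it depends on the operator through a single number. The remainder is bounded uniformly in the operator, for every $\kappa$ if $N\neq3$ and under a mild restriction if $N=3$. Finally, we give the $\zeta(3)$ term in closed form for all $N$, $g$ and $n$, and deduce that the matrix model agrees with two-loop perturbation theory for every chiral operator.}

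\begin{document}
\maketitle
\flushbottom

\section{Introduction}

When a conformal field theory contains a defect, its local operators acquire one-point functions. These are among the simplest dynamical data of the defect, and in supersymmetric gauge theories there is a chance to compute them exactly.

In $\cN=4$ super Yang-Mills theory the 1/2-BPS circular Wilson loop is described by a Gaussian matrix model \cite{ESZ,DG,Pestun}, and its correlators with chiral primaries can be resummed as well \cite{SZ}. In $\cN=2$ theories localization gives an interacting model \cite{Pestun}. Moreover, chiral operators of different dimensions mix on the sphere and have to be orthogonalized \cite{Gerch,BFLMSW}.

Bill\`o, Galvagno, Gregori and Lerda \cite{BGGL} proposed that the orthogonalized operators give the one-point functions in presence of the loop in conformal QCD, the SU($N$) theory with $N_f=2N$. They compared this proposal with two-loop Feynman diagrams in examples of dimension up to seven. From such examples they also inferred a planar formula for the terms linear in $\zeta(3)$.

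Later work has gone in two directions. In the planar limit, the correlators with single-trace operators are now known at any 't~Hooft coupling in terms of a Bessel kernel \cite{BBKLP}. At finite $N$, all-loop results come from the large-charge limit of \cite{BRR}, in which the dimension $n$ grows like $1/g^2$. Beccaria \cite{Bec} applied this limit to the Wilson loop and the operators $(\tr\varphi^2)^m$, for which he also found the exact $\zeta(3)$ term. Beccaria, Galvagno and Hasan \cite{BGH} then obtained the leading scaling function of this tower in closed form for any $N$. As far as we know, neither general multi-trace operators nor the all-loop $1/n$ correction have been treated. The obstacle is the mixing problem. For two-point functions it reduces to polynomials in one variable when $N=2$ \cite{GKT}, but it is already intricate when $N=3$ \cite{GI}.

In this paper we control the mixing at large charge for any $N$. Our main result is eq.~(\ref{main}), which gives the ratio between the $\cN=2$ and $\cN=4$ correlators of an arbitrary multi-trace operator up to a remainder $O(n^{-3/2})$. Its leading term is the function of \cite{BGH}, for which we claim no novelty. What is new is its validity for all operators, the complete $1/n$ term, and a proof that works at finite $ng^2$ rather than order by order. Our second result, eq.~(\ref{X}), is the $\zeta(3)$ term of every correlator at finite $N$ and $g$. It extends both the two-loop agreement and the planar $\zeta(3)$ relation of \cite{BGGL} to all operators.

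The method combines two classical tools. One is Szeg\H{o}'s factorization \cite{Szego}, applied along a periodic orbit as in the Szeg\H{o} theorems for Zoll operators \cite{GO}. The other is the exponential weights of Combes and Thomas \cite{CT}.

Section~\ref{sec:WL} fixes the notation, and Section~\ref{sec:mm} rewrites the matrix model in a Fock space. The results are derived in Section~\ref{sec:corr} and compared with perturbation theory in Section~\ref{sec:pert}. We conclude in Section~\ref{sec:concl}. Three appendices contain the estimates used in the proof and some explicit checks.

\section{Wilson loop and chiral operators}
\label{sec:WL}

We follow the conventions of \cite{BGGL}. Let $\varphi=\varphi^bT^b$ be the complex scalar of the vector multiplet, with $\tr T^bT^c=\frac12\delta^{bc}$. The fundamental Wilson loop on a circle $C$ of radius $R$ is
\begin{equation}
W(C)=\frac1N\,\tr\mathcal P\exp\Big\{g\oint_Cd\tau\Big[\ii A_\mu\dot x^\mu+\frac R{\sqrt2}(\varphi+\bar\varphi)\Big]\Big\}~.
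\end{equation}
The chiral operators are
\begin{equation}
O_{\vec n}=\tr\varphi^{n_1}\cdots\tr\varphi^{n_\ell}~,\qquad n_i\geq2~,\qquad n=\sum_i n_i~.
\end{equation}
For $N=2$ all $n_i$ are taken even, since the odd traces vanish. Conformal symmetry determines the correlator with $W(C)$ from its value at the centre of the circle,
\begin{equation}
\big\langle W(C)\,O_{\vec n}(0)\big\rangle=\frac{A_{\vec n}}{(2\pi R)^n}~.
\end{equation}
We write $\cA_{\vec n}$ for the matrix model expression of $A_{\vec n}$, and $\hA_{\vec n}$ for its $\cN=4$ counterpart. We also set
\begin{equation}
\epsilon^2=\frac{g^2}{8\pi^2}~,\qquad \kappa=n\,\epsilon^2~.
\end{equation}

\section{The matrix model approach}
\label{sec:mm}

\subsection{The one-loop determinant}

Let $a$ be a real traceless diagonal matrix, with $|a|^2=2\,\tr a^2$ and Vandermonde determinant $\Delta(a)$. When instantons are dropped, the measure of the matrix model is \cite{Pestun,BGGL}
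\begin{equation}
da\,\Delta(a)^2\,\ex^{-|a|^2/2}\,Z~,\qquad Z=\ex^{-S(\epsilon a)}~,\qquad
S(a)=\sum_{u,v}\sigma(a_u-a_v)-2N\sum_u\sigma(a_u)~.
\label{measure}
\end{equation}
The function $\sigma$ is $-\log[G(1+\ii x)G(1-\ii x)]$, where $G$ is the Barnes function, with its quadratic term removed. That term cancels in $S$. Explicitly,
\begin{equation}
\sigma(x)=\sum_{j\geq2}\frac{(-1)^j\zeta(2j-1)}{j}\,x^{2j}
=\int_0^\infty\! d\mu\,\Big(\cos\omega x-1+\frac{\omega^2x^2}2\Big)~,\qquad
d\mu=\frac{d\omega}{2\omega\sinh^2\frac\omega2}~,
\label{sigma}
\end{equation}
where the integral continues the series to all real $x$. It follows that
\begin{equation}
S(a)=\int_0^\infty\!d\mu\,\big|\tr(\ex^{\ii\omega a}-1)\big|^2=3\,\zeta(3)\,(\tr a^2)^2+\cdots~.
\label{Spos}
\end{equation}
The $\cN=4$ theory corresponds to $Z=1$.

Given a homogeneous symmetric polynomial $O(a)$ of degree $n$, its normal-ordered version $\cO(a)$ is obtained by adding symmetric polynomials of lower degree, so as to make it orthogonal to all of them. The correlator of interest is
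\begin{equation}
\cA[O]=\Big\langle\frac1N\,\tr\ex^{ga/\sqrt2}\;\cO(a)\Big\rangle~,\qquad \cA_{\vec n}=\cA[O_{\vec n}]~.
\end{equation}

\subsection{Normal ordering in Fock space}

We identify the $L^2$ space of the Gaussian measure with the Fock space of $N-1$ oscillators, $a=b+b^\dagger$. We call the eigenvalue of $\sN=b^\dagger\!\cdot b$ the level. A state $\psi(b^\dagger)|0\rangle$ is described by its Bargmann function $\psi(z)$.

Let $\Psi$ be the state with Bargmann function $\Delta(z)O(z)$. Its level is
\begin{equation}
p=n+\tfrac12N(N-1)~.
\end{equation}
The polynomial $P=\Delta(a)\,\cO(a)$ has $\Psi$ as its component of highest level. With respect to the weight $\ex^{-|a|^2/2}Z$, it is orthogonal to all antisymmetric polynomials of degree less than $p$. Since the weight is symmetric, it is then orthogonal to all polynomials of degree less than $p$. Denoting by $\Pi$ and $\Pi'$ the projectors on $\sN\leq p$ and $\sN<p$, we have
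\begin{equation}
\Pi'ZP=0~,\qquad P=\Psi-T^{-1}\Pi'Z\Psi~,\qquad T=\Pi'Z\,\Pi'~.
\label{P}
\end{equation}

The Wilson loop singles out the unit vector
\begin{equation}
e=\frac{\mathrm{diag}(N-1,-1,\dots,-1)}{\sqrt{2N(N-1)}}~.
\end{equation}
We decompose $a=y\,e+x$ and $z=z_0\,e+z_\perp$, where $x$ and $z_\perp$ lie in the $N-2$ transverse directions. By permutation symmetry the loop can be replaced by $\ex^{ga_1/\sqrt2}=\ex^{ty}$, with $t=\frac g2\sqrt{(N-1)/N}$. Therefore
\begin{equation}
\cA[O]=\frac{\langle\Omega|ZP\rangle}{\langle\Delta|Z|\Delta\rangle}~,\qquad
\hA[O]=\frac{\langle\Omega|\Psi\rangle}{\langle\Delta|\Delta\rangle}~,\qquad
\Omega=\Delta(a)\,\ex^{ty}~.
\label{AFock}
\end{equation}
Since $\Delta$ is harmonic, the Bargmann function of $\Omega$ is $\ex^{t^2/2}\,\Delta(z+te)\,\ex^{tz_0}$.

\section{Matrix model correlators in presence of the loop}
\label{sec:corr}

\subsection{The $\zeta(3)$ term at finite $N$}

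Let us write $\cA=\hA+3\zeta(3)\epsilon^4\cX+\cdots$, omitting terms of higher transcendentality. Expanding (\ref{P}) and (\ref{AFock}) to first order in the quartic interaction gives
\begin{equation}
\cX[O]=-\frac{\big\langle\Omega\big|(1-\Pi')\big(|a|^4-d(d+2)\big)\big|\Psi\big\rangle}{4\,\langle\Delta|\Delta\rangle}~,\qquad d=N^2-1~.
\end{equation}
Put $K_+=b^\dagger\!\cdot b^\dagger$ and $K_-=b\cdot b$. Then
\begin{equation}
|a|^2=K_++K_-+2\sN+N-1~,\qquad [K_-,K_+]=4\sN+2(N-1)~,
\end{equation}
and $2\sN+N-1=2n+d$ on $\Psi$. Keeping the terms that do not lower the level, we find
\begin{equation}
\tfrac14(1-\Pi')\big(|a|^4-d(d+2)\big)\Psi=\Big[n(n+N^2)+\tfrac12K_+K_-+\big(n+\tfrac{N^2+1}2\big)K_++\tfrac14K_+^2\Big]\Psi~.
\label{quartic}
\end{equation}
Here $K_+$ multiplies $O$ by $2\,\tr a^2$. The operator $K_-$ acts on $O$ as the Laplacian $\partial^2=\partial_b\partial_b$ on the full space of traceless matrices, whose radial part is $\Delta^{-1}K_-\Delta$.

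The dilatation operator $a\cdot\partial=\sN+K_-$ acts on $\Omega$ as $g\partial_g+p-n$. Hence $\hA[K_+O]=(g\partial_g-n)\hA[O]$. Using this relation once and twice in the last two terms of (\ref{quartic}), we obtain
\begin{equation}
\boxed{\;\cX[O]=-D\,(D+N^2)\,\hA[O]-\hA\big[\tr a^2\;\partial^2O\big]~,\qquad D=\tfrac12\big(g\partial_g+n\big)~.\;}
\label{X}
\end{equation}
This holds for every $N$, $g$ and $O$. For $O=(\tr a^2)^m$ it is equivalent to eq.~(4.34) of \cite{Bec}.

\subsection{The large-charge limit}
\label{sec:statement}

We now keep all orders in $S$. Set $\rho=\sqrt{2\kappa/N(N-1)}$ and define
\begin{align}
\log F&=-2\!\int_0^\infty\!\! d\mu\,\Big[(N-1)J_0(N\rho\omega)-NJ_0\big((N-1)\rho\omega\big)\notag\\
&\hspace{3.2cm}-N(N-1)J_0(\rho\omega)+N^2-N+1\Big]~,\label{F}\\
U&=\int_0^\infty\!\! d\mu\;\omega^2\,\Big[NJ_0(\rho\omega)-J_0(N\rho\omega)-N+1\Big]~,\label{U}\\
V&=\int_0^\infty\!\! d\mu\;\omega^2\,\Big[J_2(N\rho\omega)-NJ_2(\rho\omega)\Big]~.\label{V}
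\end{align}
Let also $L=\kappa\,\partial_\kappa\log F$. To each operator we associate the number
\begin{equation}
\xi_{\vec n}=\frac Nn\sum_{i=1}^\ell\frac{n_i(n_i-1)}{1-(1-N)^{n_i-1}}~.
\label{xi}
\end{equation}
For $N\geq3$ this is bounded uniformly in $\vec n$. It equals $1$ for powers of $\tr\varphi^2$ and $-2/(N-2)$ for powers of $\tr\varphi^3$, and it tends to $0$ for $\tr\varphi^n$. For $N=2$ it drops out of what follows.

Our main result is the following. \emph{Fix $N\neq3$ and $\kappa_{\max}>0$. As $n\to\infty$ with $0<\kappa\leq\kappa_{\max}$,}
\begin{equation}
\boxed{\;\frac{\cA_{\vec n}}{\hA_{\vec n}}=F\,\bigg\{1+\frac1n\Big[\Big(N-\frac12\Big)L+\frac{L^2}2-\frac{N(N-2)}2\,\kappa\,\big(U+\xi_{\vec n}V\big)\Big]+O\big(n^{-3/2}\big)\bigg\}~,\;}
\label{main}
\end{equation}
\emph{uniformly in $\kappa$ and in all multi-trace operators of dimension $n$. For $N=3$ the same is true for all operators if $\kappa_{\max}$ is sufficiently small. For $N=3$ it is also true for any $\kappa_{\max}$ if the number of traces with $3\leq n_i\leq11$ stays bounded.}

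In the rest of the paper, $C$ and the constants implied by $O(\cdot)$ are independent of $n$, $\kappa$ and the operator, within these ranges.

\subsection{Derivation}
\label{sec:proof}

The loop projects on states in which almost all quanta are in the direction $e$. On such states $\epsilon a$ is close to the classical orbit $2\sqrt\kappa\cos\theta\;e$, and the orthogonalization becomes a factorization problem on the circle. We first make this precise, and then solve the problem to order $1/n$.

\subsubsection*{Two estimates}

A transverse state $\beta$ of definite level determines a state of total level $p$, by tensoring it with the appropriate normalized number state of the longitudinal oscillator. We denote this state by $\beta$ as well.

Let $\alpha$ be the normalized transverse state proportional to $\Delta_\perp=\prod_{2\leq u<v}(z_u-z_v)$. Its level is $\nu=\frac12(N-1)(N-2)$, so it carries
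\begin{equation}
M=p-\nu=n+N-1
\end{equation}
longitudinal quanta. We have
\begin{equation}
\Delta(z)=c^{N-1}\Delta_\perp(z_\perp)\Big[z_0^{N-1}+\sum_{j=2}^{N-1}q_j(z_\perp)\,z_0^{N-1-j}\Big]~,\qquad c^2=\frac N{2(N-1)}~,
\label{Delta}
\end{equation}
where $q_j$ is homogeneous of degree $j$. Thus $\langle\alpha|\Psi\rangle$ is a non-zero constant times $O(e)\sqrt{M!}$. Since $O_{\vec n}(e)>0$, we may rescale the operator so that
\begin{equation}
\langle\alpha|\Psi\rangle=1~.
\end{equation}
Let $\sN_\perp$ be the transverse level and $\|\psi\|_s=\|\ex^{-s\sN_\perp}\psi\|$. In Appendices~\ref{app:bound} and \ref{app:est} we prove that, for a suitable fixed $s>0$,
\begin{equation}
\|\Psi\|_s+\|P\|_s+\|ZP\|_s\leq C~.
\label{est1}
\end{equation}
This is where the restrictions for $N=3$ arise.

Next, we represent the longitudinal state with $m$ quanta by $\ex^{\ii(m-n)\theta}$, and set $J=-\ii\partial_\theta$. It is convenient to allow all integers $m$, with $y$ acting as zero for $m<0$. The vectors $P$ and $ZP$ have no such components. We call a vector \emph{regular} if it is an $n$-independent finite sum of smooth functions of $\theta$ times transverse states of definite level. By (\ref{est1}), regular vectors have bounded overlaps with $\Psi$, $P$ and $ZP$.

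Near the orbit, (\ref{measure}) gives
\begin{equation}
S\big(2\sqrt\kappa\cos\theta\;e+x\big)=\sum_{l\in\mathbb Z}s_l\,\ex^{\ii l\theta}+\tfrac12S_\perp\,|x|^2+O(|x|^3)~,
\end{equation}
where $s_l=s_{-l}$ is real and vanishes for odd $l$, and
\begin{equation}
S_\perp=\sigma''(N\rho\cos\theta)-N\sigma''(\rho\cos\theta)~.
\end{equation}
Inserting (\ref{sigma}) and averaging over $\theta$, we recognize the functions (\ref{F})--(\ref{V}):
\begin{equation}
F=\ex^{-s_0}~,\qquad U=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,S_\perp~,\qquad V=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,S_\perp\cos2\theta~.
\end{equation}
Let $f=\exp(-\sum_ls_l\ex^{\ii l\theta})$ be the value of $Z$ on the orbit, and denote $\kappa\partial_\kappa$ by a dot. The second estimate, proved in Appendix~\ref{app:est}, is that for regular $w$
\begin{equation}
\langle w|ZP\rangle=\langle fw|P\rangle+\frac1n\langle Z_1w|P\rangle+O(n^{-3/2})~,\qquad
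Z_1=\frac12\Big\{\dot f,\,J+\frac12\Big\}-\frac\kappa2\,fS_\perp|x|^2~.
\label{est2}
\end{equation}

\subsubsection*{Solving the mixing}

We factorize
\begin{equation}
f=\frac F{\chi\,\bar\chi}~,\qquad \chi=\exp\Big(\sum_{l\geq1}s_l\,\ex^{-\ii l\theta}\Big)~.
\end{equation}
Multiplication by $\chi-1$ lowers the level, and multiplication by $\bar\chi^{-1}-1$ raises it. Since $\Pi'ZP=0$, we have $\langle\beta|ZP\rangle=\langle\chi\beta|ZP\rangle$. Since $P$ has no component above level $p$, we have $\langle f\chi\beta|P\rangle=F\langle\beta|\Psi\rangle$. Therefore (\ref{est2}) gives, for each fixed $\beta$,
\begin{equation}
\langle\beta|ZP\rangle=F\,\langle\beta|\Psi\rangle+\frac1n\,\langle Z_1\chi\beta|P\rangle+O(n^{-3/2})~.
\label{step1}
\end{equation}

To evaluate the correction we need $P$ only at leading order. Given a regular vector $v$, define
\begin{equation}
w=F^{-1}\chi\,[\bar\chi v]_{\leq p}~,
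\end{equation}
where the bracket discards the levels above $p$. The vector $w$ is regular and has no level above $p$, while $fw-v$ contains only levels above $p$. Hence
\begin{equation}
\langle v|P\rangle=\langle fw|P\rangle=\langle w|ZP\rangle+O(1/n)~.
\end{equation}
Only the level-$p$ part of $w$ contributes to the last product, and $\langle w|\beta\rangle=F^{-1}\langle v|\chi\beta\rangle$. Using (\ref{step1}) we conclude that
\begin{equation}
\langle v|P\rangle=\sum_\beta\langle v|\chi\beta\rangle\langle\beta|\Psi\rangle+O(1/n)~.
\label{step2}
\end{equation}
The sum runs over an orthonormal transverse basis and has finitely many non-zero terms.

We apply this to $v=Z_1\chi\alpha$. On $\alpha$ we have $J=N-1$, and $J\chi/\chi=-\sum_{l\geq1}l\,s_l\ex^{-\ii l\theta}$. The first term of $Z_1$ thus contributes
\begin{equation}
F\Big[-\Big(N-\frac12\Big)\dot s_0+\sum_{l\geq1}l\,s_l\,\dot s_l\Big]~.
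\label{long}
\end{equation}
The sum telescopes. Indeed, any function of $\sqrt\kappa\cos\theta$ is annihilated by $2\sin\theta\,\kappa\partial_\kappa+\cos\theta\,\partial_\theta$. Thus $h_l=\dot s_l+\frac l2s_l$ satisfies $h_{l+2}=\dot s_l-\frac l2s_l$, and $2l\,s_l\dot s_l=h_l^2-h_{l+2}^2$. Summing over even $l\geq0$ gives
\begin{equation}
\sum_{l\geq1}l\,s_l\,\dot s_l=\tfrac12\,\dot s_0^{\,2}=\tfrac12L^2~.
\end{equation}

For the second term of $Z_1$ we use that $\Delta_\perp$ is harmonic and that $2\nu+N-2=N(N-2)$. In the transverse Fock space this implies
\begin{equation}
|x|^2\alpha=N(N-2)\,\alpha+\alpha'~,\qquad \alpha'=(b_\perp^\dagger\!\cdot b_\perp^\dagger)\,\alpha~,\qquad \|\alpha'\|^2=2N(N-2)~.
\end{equation}
At total level $p$, the state $\alpha'$ has two longitudinal quanta fewer than $\alpha$. Since $f|\chi|^2=F$, the contribution to (\ref{step2}) is
\begin{equation}
-\frac\kappa2\,F\,\Big[N(N-2)\,U+V\,\langle\alpha'|\Psi\rangle\Big]~.
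\label{transv}
\end{equation}
Expanding each trace around $e$, one finds
\begin{equation}
O_{\vec n}(e+z_\perp)=O_{\vec n}(e)\Big[1+\frac n2\,\xi_{\vec n}\,z_\perp\!\cdot z_\perp+O(z_\perp^3)\Big]~,
\end{equation}
with $\xi_{\vec n}$ as in (\ref{xi}). The term $q_2$ in (\ref{Delta}) shifts the coefficient of $z_\perp\!\cdot z_\perp$ by a constant, so
\begin{equation}
\langle\alpha'|\Psi\rangle=\Big(\frac n2\,\xi_{\vec n}+O(1)\Big)\frac{2N(N-2)}{\sqrt{M(M-1)}}=N(N-2)\,\xi_{\vec n}+O(1/n)~.
\end{equation}
Substituting (\ref{long}) and (\ref{transv}) in (\ref{step1}), we see that $\langle\alpha|ZP\rangle$ equals the right hand side of (\ref{main}).

\subsubsection*{Inserting the Wilson loop}

It remains to show that $\Omega$ can be replaced by $\alpha$. By (\ref{Delta}), $\Omega$ is a sum over $j=0,2,3,\dots,N-1$ of a fixed transverse state of level $\nu+j$ times $(z_0+t)^{N-1-j}\ex^{tz_0}$, up to an overall factor.

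At total level $p+k$, the $j$-th term has $m=M-j+k$ longitudinal quanta. For $k\geq0$ its coefficient on the normalized number state is
\begin{equation}
\omega_{j,k}=\frac{t^{\,n+k}\,m^{N-1-j}}{\sqrt{m!}}\,\big(1+O(1/n)\big)~.
\end{equation}
Since $t^2=O(1/n)$, it follows that
\begin{equation}
\frac{\omega_{j,k}}{\omega_{0,0}}\leq C\,(1+k)^{N-1}\,n^{-j/2}\,(C/n)^{k}~.
\end{equation}

The vector $ZP-F\Psi$ has no components with $k<0$. Because $S$ is even, it has none with odd $k$. By (\ref{est1}), the terms with $k\geq2$ contribute $O(n^{-2})$ in units of $\omega_{0,0}$. So do the terms with $k=0$ and $j\geq2$, because (\ref{step1}) provides a further factor $1/n$. Thus, with a common normalization $\omega$,
\begin{equation}
\langle\Omega|ZP-F\Psi\rangle=\omega\big[\langle\alpha|ZP\rangle-F+O(n^{-2})\big]~,\qquad
\langle\Omega|\Psi\rangle=\omega\big[1+O(1/n)\big]~.
\label{last}
\end{equation}
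Finally, $0\leq S(a)\leq C|a|^4$ gives $\langle\Delta|Z|\Delta\rangle=\langle\Delta|\Delta\rangle(1+O(n^{-2}))$. Inserting this and (\ref{last}) in (\ref{AFock}) proves (\ref{main}).

\subsection{Some consequences}

Restoring the normalizations in (\ref{last}), with $\langle\Delta|\Delta\rangle=2^{-N(N-1)/2}\prod_{j\leq N}j!$, we get the denominator of (\ref{main}):
\begin{equation}
\hA_{\vec n}=\frac1{N!}\Big(\frac{Nn}{N-1}\Big)^{N-1}O_{\vec n}(te)\,\big(1+O(1/n)\big)~.
\end{equation}

The proof also applies with $\Omega$ replaced by $\Delta(a)\,y^n$, in which case only $k=0$ occurs. The right hand side of (\ref{main}) therefore also gives the ratio of the $\cN=2$ and $\cN=4$ two-point functions of $O_{\vec n}$ with $\tr\bar\varphi^n$. For SU(2) there is only one operator of each even dimension. This explains why the scaling functions of one- and two-point functions coincide in that case, as observed in \cite{Bec}.

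At small $\kappa$,
\begin{equation}
\log F=\sum_{j\geq2}(-1)^{j+1}\,\frac2j\binom{2j}j\zeta(2j-1)\,\frac{N^{2j-1}-(N-1)^{2j-1}-1}{[N(N-1)]^{j-1}}\Big(\frac\kappa2\Big)^j~.
\label{Fseries}
\end{equation}
For $N=2$ this is the series (6.18) of \cite{BGH}. The coefficient of $1/n$ in the braces of (\ref{main}) starts as
\begin{align}
&-\frac32\,\zeta(3)\,\kappa^2\Big[2N^2+2N-3+N(N-2)\,\xi_{\vec n}\Big]\label{NLOseries}\\
&+\frac52\,\zeta(5)\,\kappa^3\Big[\frac{5(2N-1)(N^2-N+1)}{N(N-1)}+\frac{(N-2)(N^2+N+1)}{N-1}\,(3+2\xi_{\vec n})\Big]+O(\kappa^4)~.\notag
\end{align}

At large $\kappa$ the integrals (\ref{U}) and (\ref{V}) are governed by small $\omega$, where $\omega^2d\mu\simeq2\,d\omega/\omega$. This gives
\begin{equation}
U=-(N-1)\log\kappa+O(1)~,\qquad V\to-(N-1)~.
\end{equation}
The $U$ term in (\ref{main}) then grows as $\frac12N(N-2)(N-1)\,\epsilon^2\log\kappa$. It is natural to read this as the running coupling of the pure SU($N-1$) theory left unbroken along $e$, whose gauge group has dimension $N(N-2)$. This effect is invisible at leading order in $1/n$.

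\section{Perturbative checks}
\label{sec:pert}

\subsection{Two loops in field theory}

We take the following results from Sections 5.1 and 5.2 of \cite{BGGL}. At tree level, the field theory correlator of any operator equals the matrix model one. The difference between the $\cN=2$ and $\cN=4$ correlators vanishes at one loop. At two loops it arises from two corrections to the $n$ propagators that join the operator to the loop:
\begin{enumerate}
\item a single propagator is multiplied by $-3\zeta(3)\epsilon^4(N^2+1)$;
\item a pair of propagators keeps its space-time dependence, while its colour factor $\delta^{b_1a_1}\delta^{b_2a_2}$ is replaced by
\begin{equation}
-3\zeta(3)\epsilon^4\big(\delta^{b_1a_1}\delta^{b_2a_2}+\delta^{b_1a_2}\delta^{b_2a_1}+\delta^{b_1b_2}\delta^{a_1a_2}\big)~,
\end{equation}
where the $b_i$ belong to the operator and the $a_i$ to the loop.
\end{enumerate}
We sum the first correction over the $n$ legs and the second over the $n(n-1)/2$ pairs of legs. The result is the tree-level correlator of
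\begin{equation}
-3\zeta(3)\epsilon^4\Big[n(N^2+1)\,O+n(n-1)\,O+\tr\varphi^2\;\partial^2O\Big]~.
\label{FT}
\end{equation}
On the matrix model side, the tree-level term of $\hA[O]$ is proportional to $g^n$, so that $D=n$. Then (\ref{X}) coincides with (\ref{FT}). The two computations therefore agree through two loops for every chiral operator and every $N$.

For $O=(\tr\varphi^2)^{n/2}$ we have $\tr\varphi^2\,\partial^2O=\frac12n(n+N^2-3)\,O$. The relative two-loop correction is then
\begin{equation}
-\frac92\,\zeta(3)\,\kappa^2\Big(1+\frac{N^2-1}n\Big)~,
\end{equation}
in agreement with (\ref{Fseries}) and (\ref{NLOseries}) at $\xi_{\vec n}=1$. Appendix~\ref{app:su3} tests the dependence on $\xi_{\vec n}$ and the $\zeta(5)$ term.

\subsection{Planar limit}

Let $N\to\infty$ with $\lambda=g^2N$ and $\vec n$ fixed. By 't~Hooft counting, $g^{n-2\ell}\hA_{\vec n}$ tends to a function of $\lambda$. At fixed $n$, each additional trace thus costs a factor $1/N$, and $D$ acts on this function as $\lambda\partial_\lambda+\ell$.

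The Laplacian splits and joins traces according to
\begin{align}
\partial^2\tr a^k&=\frac k2\sum_{j=0}^{k-2}\Big(\tr a^j\,\tr a^{k-2-j}-\frac1N\,\tr a^{k-2}\Big)~,\\
2\,\partial_b\tr a^k\;\partial_b\tr a^{k'}&=kk'\Big(\tr a^{k+k'-2}-\frac1N\,\tr a^{k-1}\,\tr a^{k'-1}\Big)~.
\end{align}
Every term of $\tr a^2\,\partial^2O_{\vec n}$ has at least $\ell$ traces. Those with a coefficient of order $N$ have $\ell+1$. The only contribution of relative order $N^2$ comes from $\partial^2\tr a^2=N^2-1$, and it reproduces $O_{\vec n}$. Hence (\ref{X}) becomes
\begin{equation}
g^{n-2\ell}\,3\zeta(3)\epsilon^4\cX[O_{\vec n}]\;\longrightarrow\;-\frac{3\zeta(3)\lambda^2}{(8\pi^2)^2}\Big(\lambda\partial_\lambda+\ell+\sum_i\delta_{n_i,2}\Big)\,g^{n-2\ell}\hA_{\vec n}~.
\end{equation}
This is the relation inferred from examples in Section 4.3 of \cite{BGGL}, now derived for all $\vec n$.

\section{Conclusions}
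\label{sec:concl}

We have computed the correlator between the Wilson loop and an arbitrary multi-trace chiral operator of large dimension, at finite $N$ and exactly in $ng^2$, through order $1/n$. The answer is simple because the loop probes the operator only near one direction of the Coulomb branch, which is a critical point of every invariant polynomial restricted to the unit sphere. The operator drops out at leading order and enters the first correction only through its Hessian there.

Three limitations should be kept in mind. First, instantons have been omitted throughout, as in \cite{BGGL,Bec}; their classical weight is $\ex^{-n/\kappa}$. Second, beyond two loops our statements concern the matrix model, and have not been compared with Feynman diagrams. Third, for SU(3) we have not established (\ref{main}) at large $\kappa$ for operators such as $(\tr\varphi^3)^m$, whose modulus on the complex unit sphere is not maximal at $e$. It would be interesting to know whether a transition occurs in that case. Other natural extensions are Wilson loops in higher representations, where $e$ should be replaced by the direction of the highest weight, and other conformal matter contents.

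\appendix

\section{A bound on multi-trace operators}
\label{app:bound}

For complex traceless diagonal $z$, put $|z|^2=2\sum_u|z_u|^2=|z_0|^2+|z_\perp|^2$. We show that
\begin{equation}
|O_{\vec n}(z)|^2\leq C\,O_{\vec n}(e)^2\,\big(|z_0|^2+\eta\,|z_\perp|^2\big)^n~.
\label{Obound}
\end{equation}
Here $\eta=1$ if $N\neq3$, or if $N=3$ and the number of traces with $3\leq n_i\leq11$ is bounded. For general operators at $N=3$ we have $\eta=2$.

Write $\pi_k=\sum_uz_u^k$. The main step is the inequality
\begin{equation}
|\pi_k(z)|\leq\pi_k(e)\,|z|^k\qquad\text{for all }k\geq2\text{ if }N\geq4~.
\label{pk}
\end{equation}
It is obvious for $k=2$, and also for $N=2$ and even $k$.

\subsection*{The cases $k=3,4$}

Normalize $\sum_u|z_u|^2=1$. Let $Q$ be the projector on vectors with zero sum, and put $B_{uv}=\mathrm{Re}\,z_u\bar z_v$ and $w_u=|z_u|^2-1/N$. Then
\begin{equation}
\sum_uw_u^2=\tr\Big[\Big(B-\frac Q{N-1}\Big)\,Q\,\mathrm{diag}(w)\,Q\Big]~.
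\end{equation}
The squared Hilbert-Schmidt norms of $B-Q/(N-1)$ and of $Q\,\mathrm{diag}(w)\,Q$ are, respectively,
\begin{equation}
\frac{1+|\pi_2|^2}2-\frac1{N-1}\qquad\text{and}\qquad\frac{N-2}N\sum_uw_u^2~.
\end{equation}
The Cauchy-Schwarz inequality, together with $\sum_u|z_u|^4=\sum_uw_u^2+1/N$, gives
\begin{equation}
E\equiv\sum_u|z_u|^4-\frac{|\pi_2|^2}N\leq\frac{(N-2)^2}{N(N-1)}-\frac{N-4}{2N}\,\big(1-|\pi_2|^2\big)~.
\end{equation}
For $N\geq4$ the last term can be dropped. Now
\begin{equation}
|\pi_3|=\Big|\sum_uz_u\Big(z_u^2-\frac{\pi_2}N\Big)\Big|\leq\sqrt E~,\qquad |\pi_4|\leq E+\frac1N~.
\end{equation}
The resulting bounds are the values of $\pi_3$ and $\pi_4$ at $z=\sqrt2\,e$, which proves (\ref{pk}) for $k=3,4$.

\subsection*{Higher $k$}

Put $h=N-1\geq2$. After permuting and rescaling the entries, we may assume that $z_1=h$ has the largest modulus. Write $z_v=-1+x_v$ for $v\geq2$, so that $\sum x_v=0$, and set $X=\sum|x_v|^2$. Then $\sum|z_u|^2=h(h+1)+X$.

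For $0\leq\tau\leq1$ we have $|-1+\tau x_v|\leq1+\tau(h-1)$. Taylor's formula therefore gives, with $m_k=h^k+(-1)^kh$,
\begin{equation}
|\pi_k-m_k|\leq X\!\int_0^1\!d\tau\,k(k-1)(1-\tau)\big(1+\tau(h-1)\big)^{k-2}
=X\,\frac{h^k-1-k(h-1)}{(h-1)^2}\leq\frac{m_kX}{(h-1)^2}~.
\end{equation}
The desired inequality reads $|\pi_k|\leq m_k\big(1+X/h(h+1)\big)^{k/2}$. By Bernoulli's inequality it holds as soon as
\begin{equation}
k\geq\frac{2h(h+1)}{(h-1)^2}~.
\end{equation}
This covers $k\geq5$ for $N\geq5$, $k\geq6$ for $N=4$, and $k\geq12$ for $N=3$. The remaining case $N=4$, $k=5$ follows from the identity $\pi_5=\frac56\pi_2\pi_3$. Multiplying the bounds for the individual traces gives (\ref{Obound}) with $\eta=1$. For $N=3$, each of the boundedly many traces with $3\leq k\leq11$ costs only a constant factor.

\subsection*{General operators for SU(3)}

Here $\pi_3(z)/\pi_3(e)=z_0^3-3z_0z_\perp^2$, whose squared modulus is at most $(|z_0|^2+2|z_\perp|^2)^3$. The recursion $\pi_k=\frac12\pi_2\pi_{k-2}+\frac13\pi_3\pi_{k-3}$ has positive coefficients, so it propagates this bound to all $k$. This proves (\ref{Obound}) with $\eta=2$.

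\section{Estimates in Fock space}
\label{app:est}

\subsection*{The operator $\Psi$}

We have $|\Delta(z)|\leq C|z_\perp|^\nu|z|^{N-1}$, and $\ex^{-s\sN_\perp}$ rescales $z_\perp$ by $\ex^{-s}$. Integrating (\ref{Obound}) with the Bargmann measure gives, before $O$ is normalized,
\begin{equation}
\|\Psi\|_s^2\leq C\,O(e)^2\,M!\sum_{j\geq0}\frac{(N-2)_{j+\nu}}{j!}\,\big(\eta\,\ex^{-2s}\big)^j~,
\end{equation}
where $(\cdot)_j$ is the Pochhammer symbol. Thus $\|\Psi\|_s\leq C|\langle\alpha|\Psi\rangle|$ whenever $\ex^{2s}>\eta$.

\subsection*{The Fourier transform of $\ex^{-S}$}

In the tube $|\mathrm{Im}\,z_u|\leq\frac14$ we continue (\ref{Spos}) by replacing the squared modulus with the product of the two functions $\tr(\ex^{\pm\ii\omega z}-1)$. Since $z$ is traceless, these are bounded by $C\ex^{\omega/4}\min(1,\omega|z|)^2$, and their gradients by $C\omega\,\ex^{\omega/4}\min(1,\omega|z|)$. As $\ex^{\omega/2}d\mu\leq C\omega^{-3}d\omega$, the function $S$ is holomorphic in the tube and satisfies
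\begin{equation}
|\nabla S(z)|\leq C|z|~,\qquad |S(z)|\leq C|z|^2~.
\end{equation}
For real $a$ with $|a|\geq1$, the range $\omega\leq1/|a|$ in (\ref{Spos}) gives $S(a)\geq|a|^2/C$. By the gradient bound, $\ex^{-S}$ then has Gaussian decay in the whole tube. Shifting the contour in its Fourier transform, we obtain, for some $\delta>0$,
\begin{equation}
Z=\int dk\,\widetilde Z(k)\,\ex^{\ii\epsilon k\cdot a}~,\qquad |\widetilde Z(k)|\leq C\,\ex^{-\delta|k|}~.
\label{Fourier}
\end{equation}

\subsection*{Proof of (\ref{est1})}

Put $u=\epsilon k_\perp$ and $r=\epsilon\sqrt p\leq C\sqrt{\kappa_{\max}}$, so that $\|u\cdot b\,\Pi\|\leq r|k|$. Normal ordering shows that
\begin{align}
\ex^{-s\sN_\perp}\ex^{\ii u\cdot x}\ex^{s\sN_\perp}
&=\ex^{-|u|^2(1-\ex^{-2s})/2}\;\ex^{\ii\ex^{-s}u\cdot x}\;\ex^{2\ii\sinh s\;u\cdot b}\label{conj1}\\
&=\ex^{\ii(\ex^{-s}-1)u\cdot b^\dagger}\;\ex^{\ii u\cdot x}\;\ex^{\ii(\ex^s-1)u\cdot b}~.\label{conj2}
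\end{align}
The longitudinal factor of $\ex^{\ii\epsilon k\cdot a}$ is unitary and commutes with these operators. The form (\ref{conj1}) gives
\begin{equation}
\big\|\ex^{-s\sN_\perp}\ex^{\ii\epsilon k\cdot a}\ex^{s\sN_\perp}\Pi\big\|\leq\ex^{2r|k|\sinh s}~.
\label{oneside}
\end{equation}
If $2r\sinh s\leq\delta/2$, it follows from (\ref{Fourier}) that $\|Z\psi\|_s\leq C\|\psi\|_s$ for all $\psi=\Pi\psi$. The form (\ref{conj2}), together with $b\,\Pi'=\Pi'b\,\Pi'$, gives
\begin{equation}
\big\|\ex^{-s\sN_\perp}T\,\ex^{s\sN_\perp}-T\big\|\leq\int dk\,|\widetilde Z(k)|\,\big(\ex^{2r|k|\sinh s}-1\big)~.
\label{CT}
\end{equation}

On normalized states of level at most $p$, the expectation value of $|a|^2$ is at most $4p+2(N-1)$. Jensen's inequality and $S(a)\leq C|a|^2$ then imply $T\geq\ex^{-C_0\kappa_{\max}}$, where $C_0$ depends only on $N$.

We choose the parameters so that $2r\sinh s\leq\delta/2$ and the right hand side of (\ref{CT}) is less than $\frac12\ex^{-C_0\kappa_{\max}}$. If $\eta=1$, this is achieved for any $\kappa_{\max}$ by taking $s>0$ small. If $\eta=2$, we take $s=\log2$ and $\kappa_{\max}$ small. In both cases $\ex^{2s}>\eta$, and a Neumann series shows that $T^{-1}$ is uniformly bounded in the norm $\|\cdot\|_s$. Eq.~(\ref{est1}) now follows from (\ref{P}).

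\subsection*{Proof of (\ref{est2})}

We let $\Pi$ annihilate the auxiliary states with $m<0$. By (\ref{est1}) it suffices to show that, for regular $w$,
\begin{equation}
\big\|\ex^{s\sN_\perp}\Pi\,(Z-f-Z_1/n)\,w\big\|=O(n^{-3/2})~.
\label{goal}
\end{equation}
In (\ref{Fourier}) we expand $\ex^{\ii u\cdot x}$ to second order. The remainder is
\begin{equation}
\frac12\int_0^1d\tau\,(1-\tau)^2\,\ex^{\ii\tau u\cdot x}\,(\ii u\cdot x)^3~.
\end{equation}
By the adjoint of (\ref{oneside}), its contribution to (\ref{goal}) is $O(\epsilon^3)$. The linear term vanishes, because the transverse gradient of $S$ is zero along $e$. What is left has the form
\begin{equation}
\phi_0(Y)+\frac\kappa{2n}\,\phi_2(Y)\,|x|^2~,\qquad Y=\epsilon y~,
\label{left}
\end{equation}
where $\phi_0$ and $\phi_2$ are the restrictions to the axis of $\ex^{-S}$ and of its second transverse derivative. Both have exponentially decaying Fourier transforms. Only finitely many transverse levels occur in (\ref{left}) applied to $w$, so the weight plays no further role.

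In the $\theta$ representation,
\begin{equation}
Y=\sqrt\kappa\,\Big[\big(1+J/n\big)_+^{1/2}\ex^{\ii\theta}+\text{h.c.}\Big]~.
\end{equation}
Put $Y_0=2\sqrt\kappa\cos\theta$ and $Y_1=\frac12\{\dot Y_0,J+\frac12\}$. For all real $v$ we have $|(1+v)_+^{1/2}-1|\leq|v|$ and $|(1+v)_+^{1/2}-1-v/2|\leq v^2$. Hence
\begin{equation}
\|(Y-Y_0)w\|\leq\frac Cn\,\|(1+|J|)w\|~,\qquad \|(Y-Y_0-Y_1/n)w\|\leq\frac C{n^2}\,\|(1+|J|)^2w\|~.
\end{equation}
Multiplication by $\ex^{\ii vY_0}$ increases the norms on the right at most polynomially in $v$. Applying Duhamel's formula twice, we get
\begin{equation}
\ex^{\ii vY}w=\ex^{\ii vY_0}w+\frac\ii n\int_0^vdv'\,\ex^{\ii(v-v')Y_0}\,Y_1\,\ex^{\ii v'Y_0}w+O\Big(\frac{(1+|v|)^4}{n^2}\Big)~.
\end{equation}
The middle term equals $\frac1{2n}\{\kappa\partial_\kappa\ex^{\ii vY_0},J+\frac12\}w$. We integrate this expansion against the Fourier transforms of $\phi_0$ and $\phi_2$. Since $\phi_0(Y_0)=f$ and $\phi_2(Y_0)=-fS_\perp$, the operator (\ref{left}) acts on $w$ as $f+Z_1/n+O(n^{-2})$. This proves (\ref{goal}).

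\section{Two checks for SU(3)}
\label{app:su3}

Here we test (\ref{Fseries}) and (\ref{NLOseries}) by first-order perturbation theory, without using Section~\ref{sec:proof}. In the variables $u,v=(z_0\pm\ii z_\perp)/\sqrt2$ we have
\begin{equation}
\Delta\propto u^3-v^3~,\qquad \tr z^2=uv~,\qquad \tr z^3\propto u^3+v^3~,\qquad K_+K_-=4uv\,\partial_u\partial_v~.
\end{equation}
At lowest order in $t$, the pairing with $\Omega$ amounts to applying $\partial_u^3-\partial_v^3$ and setting $u=v$. It assigns to a monomial $u^iv^j$ of degree $p=n+3$ the weight
\begin{equation}
w(l)=l\,\Big[3\Big(\frac p2-1\Big)^2+\frac{l^2}4-1\Big]~,\qquad l=i-j~.
\end{equation}

\subsection*{$(\tr\varphi^3)^m$ at two loops}

Expanding $\Psi\propto(u^3-v^3)(u^3+v^3)^m$, we have $l=3(\tau_0+\cdots+\tau_m)$ with independent signs $\tau_i$, and each term comes with the factor $\tau_0$. The averages of $\tau_0l$, $\tau_0l^3$ and $\tau_0l^5$ are $3$, $27(3m+1)$ and $O(m^2)$. Therefore $K_+K_-=p^2-l^2$ can be replaced by $n^2-3n+O(1)$. From (\ref{quartic}) the relative correction is
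\begin{equation}
-\zeta(3)\,\kappa^2\Big(\frac92+\frac{45}{2n}+O(n^{-2})\Big)~,
\end{equation}
which agrees with (\ref{NLOseries}) at $\xi_{\vec n}=-2$.

\subsection*{$(\tr\varphi^2)^m$ at three loops}

In polar coordinates $y+\ii x=R\,\ex^{\ii\phi}$, the sextic part of $S(\epsilon a)$ is
\begin{equation}
-\frac{10}3\,\zeta(5)\,\epsilon^6R^6\Big(\frac16-\frac{\cos6\phi}{48}\Big)~.
\end{equation}
We need its level-preserving part on $\Psi\propto(u^3-v^3)(uv)^m$. For $R^6$ this is the eigenvalue $20(n+4)^3+O(n)$.

Since $y+\ii x=\sqrt2\,(u+\partial_v)$, the level-preserving part of $R^6\cos6\phi$ is $80(u^3\partial_v^3+v^3\partial_u^3)$. Using $w(9)/w(3)=3+O(n^{-2})$, it contributes
\begin{equation}
80\big[3m(m-1)(m-2)-(m+1)(m+2)(m+3)\big]+O(n)=20\,n^3\Big(1-\frac{15}n\Big)+O(n)~.
\end{equation}
The relative correction is then
\begin{equation}
\zeta(5)\,\kappa^3\Big(\frac{175}{18}+\frac{925}{6n}+O(n^{-2})\Big)~,
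\end{equation}
which agrees with (\ref{Fseries}) and (\ref{NLOseries}) at $N=3$ and $\xi_{\vec n}=1$.

\end{document}
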